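\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\introsubsection}[1]{\subsection*{#1}}

\begin{document}
\title[Non-uniform exponents for the power alternative]{Non-uniform exponents and a Higman embedding theorem for Wise's power alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Hagen--Martin--Sartori by constructing a finitely presented torsion-free group that satisfies Wise's power alternative but not the uniform power alternative. The group has an aspherical presentation with four generators and six relators. We also prove that every recursively presented group satisfying the power alternative embeds into a finitely presented group satisfying it. Both results rest on a combination theorem for actions on trees, which shows in particular that the power alternative survives doubling along an arbitrary subgroup.
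\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{exponent} for a pair of elements \(g,h\) of a group \(G\) is a positive integer \(n\) such that
\[[g^n,h^n]=1\qquad\text{or}\qquad\langle g^n,h^n\rangle\cong F_2.\]
The group \(G\) satisfies the \emph{power alternative} if every pair has an exponent, and the \emph{uniform power alternative} if one integer is an exponent for all pairs.
Wise asked whether the power alternative holds in CAT(0) groups and in automatic groups \cite[Question~2.7]{Bes04}, and Leary--Minasyan found a CAT(0) group in which it fails \cite{LM21}. It does hold in right-angled Artin groups, with exponent one \cite{Bau81}, in mapping class groups \cite{Kob12}, and in two-dimensional Artin groups of hyperbolic type \cite{Mar24}.

The uniform version was introduced by Hagen--Martin--Sartori \cite{HMS}, who established it for free-by-cyclic groups and for a large family of two-dimensional Artin groups, and used it to deduce uniform exponential growth for the latter. They observed that infinitely generated torsion groups can distinguish the two alternatives, and they asked whether there is a finitely presented group, possibly torsion-free, that satisfies the power alternative but not the uniform one \cite[\S1.3]{HMS}.
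In this paper, we answer this question in its stronger, torsion-free form. We then show that finite presentability places no restriction on the subgroups of a group satisfying the power alternative beyond the obvious ones.

\introsubsection{Finitely presented groups without a uniform exponent}

Our first result gives an explicit example.

\begin{theorem}[Non-uniform exponents, Theorem~\ref{Thm:Example}]\label{Thm:IntroExample}
There is a torsion-free group \(G\), given by an aspherical presentation with four generators \(a,b,s,t\) and six relators, such that:
\begin{enumerate}
\item \(G\) satisfies the power alternative;
\item for every \(k\geq0\), the exponents for the pair \(t^kat^{-k},\,s^kas^{-k}\) are exactly the positive multiples of \(2^k\).
\end{enumerate}
In particular, \(G\) does not satisfy the uniform power alternative.
\end{theorem}

The group is the double of a small cancellation group along a free subgroup of rank two. If one asks only for a finite presentation, then the failure of uniformity can be far more severe.

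\begin{theorem}[Non-computable exponents, Theorem~\ref{Thm:Undecidable}]\label{Thm:IntroUndecidable}
There is a finitely presented torsion-free group with solvable word problem that satisfies the power alternative, but in which no algorithm decides whether two given elements have commuting positive powers. In this group, the least exponent for a pair is not bounded by any computable function of the word lengths of its elements.
\end{theorem}

\introsubsection{Combination along arbitrary subgroups}

To prevent uniformity, it suffices to amalgamate along a subgroup that contains only very high powers of certain elements. The difficulty is to retain the power alternative after doing so. The criterion of \cite[Theorem~A]{HMS} for actions on trees assumes a chain condition on the stabilizers of long geodesics, together with the power alternative for the stabilizers of ends. We replace both assumptions by an algebraic one.

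\begin{theorem}[Combination, Theorem~\ref{Thm:Combination}]\label{Thm:IntroCombination}
Let \(G\) act on a tree without inversions, and let \(\pi\colon G\to\bar G\) be a homomorphism that is injective on every edge stabilizer. If \(\bar G\) and all vertex stabilizers satisfy the power alternative, then so does \(G\).
\end{theorem}

The proof first passes to powers whose images in \(\bar G\) commute. This way of using a quotient appears in the work of Leininger--Margalit on pure braid groups \cite{LM10}, and in that of Antol\'in--Minasyan \cite{AM15} and Antol\'in--Foniqi \cite{AF23} on graph products and even Artin groups, where the quotients are retractions. The remaining step is a ping-pong argument in the style of \cite{CM87,HMS}.

For doubles, the folding map always provides such a homomorphism, and we can say exactly when uniformity is lost. A subgroup \(L\le K\) has \emph{bounded roots} if there is \(m\geq1\) such that \(x^m\in L\) for every \(x\in K\) having a positive power in \(L\).

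\begin{theorem}[Doubles, Theorem~\ref{Thm:Doubles}]\label{Thm:IntroDoubles}
Let \(K\) satisfy the power alternative, and let \(L\) be any subgroup of \(K\). Then \(K*_LK\) satisfies the power alternative. If \(K\) satisfies the uniform power alternative, then \(K*_LK\) does so if and only if \(L\) has bounded roots in \(K\).
\end{theorem}

\introsubsection{A Higman embedding theorem}

By Higman's theorem \cite{Hig61}, a finitely generated group embeds into a finitely presented group if and only if it is recursively presented. We have no control over the two-generator subgroups of the overgroup that it produces. We therefore replace this overgroup by a hyperbolic group mapping onto it, using the Rips construction \cite{Rip82}, and then repeat the last step of Higman's proof, known as the rope trick. Theorem~\ref{Thm:IntroCombination} applies to each splitting that occurs.

\begin{theorem}[Embedding, Theorem~\ref{Thm:Embedding}]\label{Thm:IntroEmbedding}
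Every recursively presented group \(H\) satisfying the power alternative embeds into a finitely presented group \(E\) satisfying the power alternative. If \(H\) is torsion-free, then \(E\) can be taken torsion-free. If \(H\) is torsion-free and satisfies the uniform power alternative, then \(E\) can be taken to have both of these properties.
\end{theorem}

Since the power alternative passes to subgroups, this characterizes the finitely generated subgroups of finitely presented groups satisfying it. It also separates the power alternative from the Tits alternative.

\begin{corollary}[Corollary~\ref{Cor:Tits}]\label{Cor:IntroTits}
There is a finitely presented torsion-free group that satisfies the uniform power alternative and has a finitely generated subgroup which is not virtually solvable and does not contain \(F_2\).
\end{corollary}

\introsubsection{Outline of the paper}

Section~\ref{Section:Preliminaries} collects elementary facts about exponents and trees, and states the embedding results that we quote. Section~\ref{Section:Combination} proves the combination theorem and its uniform version. Section~\ref{Section:Doubles} treats doubles and constructs the groups of Theorems~\ref{Thm:IntroExample} and~\ref{Thm:IntroUndecidable}. The embedding theorem is proved in Section~\ref{Section:Embedding}, and Section~\ref{Section:Questions} lists some open questions.

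\section{Preliminaries}\label{Section:Preliminaries}

We say that \(g\) and \(h\) form a \emph{free pair} if they freely generate a free group of rank two. Since \(F_2\) is Hopfian, this is equivalent to \(\langle g,h\rangle\cong F_2\). A group is \emph{recursively presented} if it has a presentation with a finite or countable list of generators and a recursively enumerable set of relators.

\subsection{Exponents and roots}

Nonzero powers of the elements of a free pair again form a free pair. Hence every positive multiple of an exponent is an exponent.

\begin{lemma}\label{Lem:Basic}
Let \(g,h\) be elements of a group \(G\).
\begin{enumerate}
\item\label{Item:Lift} If the images of \(g\) and \(h\) under some homomorphism form a free pair, then so do \(g\) and \(h\).
\item\label{Item:Product} The direct product of two groups satisfying the (uniform) power alternative satisfies the (uniform) power alternative.
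\item\label{Item:CommonPower} Suppose that \(g^k=h^k\) for some \(k\geq1\), and let \(n\) be an exponent for \(g,h\). Then \(g^n\) and \(h^n\) commute. If \(\langle g,h\rangle\) is torsion-free, then \(g^n=h^n\).
\end{enumerate}
\end{lemma}
\begin{proof}
Item~\eqref{Item:Lift} is clear. For \eqref{Item:Product}, which is also in \cite[\S2]{HMS}, a common exponent for the two projections of a pair is an exponent for the pair, by \eqref{Item:Lift}. For \eqref{Item:CommonPower}, the relation \((g^n)^k=(h^n)^k\) shows that \(g^n,h^n\) is not a free pair. So these elements commute, and then \((g^nh^{-n})^k=1\).
\end{proof}

\begin{definition}\label{Def:Roots}
A subgroup \(L\le G\) has \emph{roots bounded by \(m\)} if, for all \(x\in G\) and \(k\geq1\),
\[x^k\in L\quad\Longrightarrow\quad x^m\in L.\]
It is \emph{root-closed} if this holds with \(m=1\). The group \(G\) has \emph{unique roots} if \(x^k=y^k\) with \(k\geq1\) implies \(x=y\).
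\end{definition}

These properties of a subgroup are invariant under conjugation. In a group with unique roots, every retract is root-closed: if \(r\) is a retraction onto \(L\) and \(x^k\in L\), then \(r(x)^k=x^k\), so \(x=r(x)\in L\).

We use the following standard properties of hyperbolic groups.

\begin{proposition}\label{Prop:Hyperbolic}
Every hyperbolic group is finitely presented, has solvable word problem, and satisfies the uniform power alternative. Every torsion-free hyperbolic group has unique roots.
\end{proposition}

For the uniform power alternative, see \cite[Theorem~6.5]{HMS}. For the rest, see \cite[Chapter~III.\(\Gamma\)]{BH99}; uniqueness of roots follows because the centralizer of each nontrivial element is infinite cyclic.

\subsection{Actions on trees}

Throughout, trees are simplicial and actions are without inversions; see \cite{Ser80}. We write \(G_e\) for the stabilizer of an edge \(e\), and \(\tau(g)\) for the translation length of \(g\). An element \(g\) is either \emph{elliptic}, in which case \(\tau(g)=0\) and its fixed set \(\Fix(g)\) is a nonempty subtree, or \emph{loxodromic}, in which case it preserves a unique line, its \emph{axis}. Nonzero powers of a loxodromic element are loxodromic with the same axis.

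For a subtree \(Y\), let \(p_Y\) denote the nearest-point projection to \(Y\). If \(Z\) is another subtree, then \(p_Y(Z)\) equals \(Y\cap Z\) when this intersection is nonempty, and is a single vertex otherwise. Moreover,
\begin{equation}\label{Eq:Projection}
p_Y(u)\neq p_Y(v)\quad\Longrightarrow\quad\text{the geodesic \([u,v]\) passes through \(p_Y(u)\) and then \(p_Y(v)\).}
\end{equation}
We use the ping-pong lemma in the following form. If \(U\) and \(V\) are disjoint nonempty sets of vertices such that \(g^kU\subseteq V\) and \(h^kV\subseteq U\) for all \(k\neq0\), then \(g,h\) is a free pair.

We also recall that amalgamated products and HNN extensions of torsion-free groups are torsion-free.

\subsection{Embeddings and quotients}

The following results are used only in Section~\ref{Subsection:Undecidable} and Section~\ref{Section:Embedding}.

\begin{theorem}[{\cite{Rip82}}]\label{Thm:Rips}
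For every finitely presented group \(Q\), there is an epimorphism from a torsion-free hyperbolic group onto \(Q\) whose kernel is finitely generated.
\end{theorem}

\begin{theorem}[{\cite{Hig61}, \cite[Theorem~2.2]{Chi14}}]\label{Thm:Higman}
Every recursively presented group \(H\) embeds into a finitely presented group, which can be taken torsion-free if \(H\) is torsion-free.
\end{theorem}

\begin{theorem}[{\cite{McC70}; see also \cite{Col73}}]\label{Thm:McCool}
There is a finitely presented group with solvable word problem in which no algorithm decides whether a given word represents an element of finite order.
\end{theorem}

\section{The combination theorem}\label{Section:Combination}

In this section, we first study two-generator groups acting on a tree \(T\), and then deduce the combination theorem. We end with a criterion for the extra hypothesis in its uniform version.

\subsection{Two-generator subgroups}

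The first lemma holds for an arbitrary action. It is the elliptic--elliptic case of \cite[\S3]{HMS}, and we include the short proof.

\begin{lemma}\label{Lem:Elliptic}
Let \(g\) and \(h\) be elliptic. Then either \(g,h\) is a free pair, or \(g^k\) and \(h^k\) fix a common vertex for some \(k\geq1\).
\end{lemma}
\begin{proof}
The increasing unions \(Y_g=\bigcup_{k\geq1}\Fix(g^{k!})\) and \(Y_h=\bigcup_{k\geq1}\Fix(h^{k!})\) are subtrees. If they meet, the second conclusion holds. Otherwise, choose an edge \(e\) on the shortest path between them. Removing its interior leaves two half-trees \(T_g\supseteq Y_g\) and \(T_h\supseteq Y_h\).

Let \(k\neq0\). The element \(g^k\) fixes some vertex \(v\in T_g\), but does not fix \(e\). The distinct edges \(e\) and \(g^ke\) are at the same distance from \(v\), so the half-trees lying beyond them, as seen from \(v\), are disjoint. These half-trees are \(T_h\) and \(g^kT_h\). Hence \(g^kT_h\subseteq T_g\). Similarly \(h^kT_g\subseteq T_h\), and the ping-pong lemma applies.
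\end{proof}

The next two lemmas concern a group \(\Gamma\) acting on \(T\) so that
\begin{equation}\label{Eq:Hypothesis}
[\Gamma,\Gamma]\cap\Gamma_e=\{1\}\qquad\text{for every edge \(e\) of \(T\).}
\end{equation}

\begin{lemma}[Long overlaps]\label{Lem:Overlap}
Assume \eqref{Eq:Hypothesis}. If the axes of two loxodromic elements \(x,y\in\Gamma\) have more than \(\tau(x)+\tau(y)\) edges in common, then \(x\) and \(y\) commute and have the same axis.
\end{lemma}
\begin{proof}
After inverting \(y\) if necessary, both elements translate in the same direction along the intersection of their axes. Choose an edge \(e\) such that both \(e\) and its shift \(e'\) by \(\tau(x)+\tau(y)\) in this direction lie in the intersection. Then \(xye=e'=yxe\). Thus \(x^{-1}y^{-1}xy\) fixes \(e\), and is trivial by \eqref{Eq:Hypothesis}. It follows that \(y\) preserves the axis of \(x\), so the axes coincide.
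\end{proof}

\begin{lemma}\label{Lem:Loxodromic}
Assume \eqref{Eq:Hypothesis}. Let \(h\in\Gamma\) be loxodromic with axis \(\ell\), and let \(g\in\Gamma\) satisfy \(\tau(g)\leq\tau(h)\). Then one of the following holds:
\begin{enumerate}
\item\label{Item:Commute} \(g\) and \(h\) commute;
\item\label{Item:FixAxis} some positive power of \(g\) fixes \(\ell\) pointwise;
\item\label{Item:Free} \(g,h^7\) is a free pair.
\end{enumerate}
Moreover, every element of \(\Gamma\) that fixes \(\ell\) pointwise commutes with \(h\).
\end{lemma}
\begin{proof}
If \(x\in\Gamma\) fixes \(\ell\) pointwise, then so does \([x,h]\). By \eqref{Eq:Hypothesis}, this proves the last assertion.

Write \(\tau=\tau(h)\). Let \(Y\) be the axis of \(g\) if \(g\) is loxodromic, and a single vertex fixed by \(g\) otherwise. In both cases \(gY=Y\). Set \(J=p_\ell(Y)\). If \(J\) has more than \(2\tau\) edges, then \(g\) is loxodromic and \(J=Y\cap\ell\), so \eqref{Item:Commute} holds by Lemma~\ref{Lem:Overlap}. We may therefore assume that \(J\) has length at most \(2\tau\).

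For \(k\in\Z\), put \(\ell_k=g^k\ell\). Suppose that \(\ell_k=\ell\) for some \(k\neq0\). If \(g\) were loxodromic, this would force \(Y=\ell\), contrary to the bound on \(J\). So \(g\) is elliptic. The element \(g^{2k}\) acts on \(\ell\) as a translation with bounded orbits, hence trivially, and \eqref{Item:FixAxis} holds.

Assume from now on that \(\ell_k\neq\ell\) for all \(k\neq0\), and set \(I_k=p_\ell(\ell_k)\) for such \(k\). Since \(\ell_k\) is the axis of \(g^khg^{-k}\), Lemma~\ref{Lem:Overlap} shows that \(I_k\) has length at most \(2\tau\). We claim that \(I_k\) meets \(J\). Otherwise, by \eqref{Eq:Projection}, every geodesic from \(Y\) to \(\ell_k\) would first reach \(\ell\) and then traverse an edge of \(\ell\). This would give \(d(Y,\ell_k)>d(Y,\ell)\), whereas the two distances are equal because \(g^kY=Y\).

Let \(\widehat J\) be the closed \(2\tau\)-neighbourhood of \(J\) in \(\ell\). It has length at most \(6\tau\), and it contains \(I_k\) for every \(k\neq0\). Partition the vertices of \(T\) into the nonempty sets
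\[U=\{u\mid p_\ell(u)\notin\widehat J\}\qquad\text{and}\qquad V=\{u\mid p_\ell(u)\in\widehat J\}.\]
For \(j\neq0\), the element \(h^{7j}\) moves \(\widehat J\) off itself, so \(h^{7j}V\subseteq U\).

Now let \(u\in U\) and \(k\neq0\), and put \(z=p_{\ell_{-k}}(u)\). Since \(p_\ell(z)\in I_{-k}\subseteq\widehat J\), we have \(p_\ell(u)\neq p_\ell(z)\). By \eqref{Eq:Projection}, the vertex \(p_\ell(u)\) lies on \([u,z]\), and so it also projects to \(z\) on \(\ell_{-k}\). Hence \(z\in p_{\ell_{-k}}(\ell)\). Applying \(g^k\), we obtain
\[p_\ell(g^ku)=g^kz\in p_\ell(\ell_k)=I_k\subseteq\widehat J.\]
Thus \(g^kU\subseteq V\), and the ping-pong lemma gives \eqref{Item:Free}.
\end{proof}

\subsection{Proof of the theorem}

\begin{theorem}[Combination]\label{Thm:Combination}
Let \(G\) act on a tree \(T\), and let \(\pi\colon G\to\bar G\) be a homomorphism that is injective on every edge stabilizer.
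\begin{enumerate}
\item\label{Item:Plain} If \(\bar G\) and all vertex stabilizers satisfy the power alternative, then so does \(G\).
\item\label{Item:Uniform} Suppose that \(n\) is an exponent for every pair in \(\bar G\) and for every pair in each vertex stabilizer, and that every edge stabilizer has roots bounded by \(m\) in \(G\). Then \(7mn^2\) is an exponent for every pair in \(G\).
\end{enumerate}
\end{theorem}
\begin{proof}
Let \(g_0,h_0\in G\), and let \(n_0\) be an exponent for \(\pi(g_0),\pi(h_0)\). In the setting of \eqref{Item:Uniform}, take \(n_0=n\). Put \(g=g_0^{n_0}\) and \(h=h_0^{n_0}\). It suffices to find an exponent for \(g,h\), which in the setting of \eqref{Item:Uniform} must divide \(7mn\).

If \(\pi(g),\pi(h)\) is a free pair, then \(1\) is an exponent by Lemma~\ref{Lem:Basic}\eqref{Item:Lift}. Otherwise, \(\Gamma=\langle g,h\rangle\) has abelian image under \(\pi\). Then \([\Gamma,\Gamma]\le\ker\pi\), so \(\Gamma\) satisfies \eqref{Eq:Hypothesis}.

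\smallskip
\noindent\emph{When both elements are elliptic.} By Lemma~\ref{Lem:Elliptic}, either \(1\) is an exponent, or \(g^k\) and \(h^k\) fix a common vertex \(w\) for some \(k\geq1\). In the latter case, the pair \(g^k,h^k\) has an exponent because it lies in the stabilizer of \(w\). In the setting of \eqref{Item:Uniform}, join \(w\) to a vertex fixed by \(g\). Each edge of this geodesic is fixed by \(g^k\), and therefore by \(g^m\). So \(g^m\) fixes \(w\), and likewise \(h^m\) fixes \(w\). Hence \(mn\) is an exponent.

\smallskip
\noindent\emph{When one element is loxodromic.} After interchanging the elements if necessary, \(h\) is loxodromic and \(\tau(g)\leq\tau(h)\). By Lemma~\ref{Lem:Loxodromic}, either \(7\) is an exponent, or some positive power \(g^k\) fixes the axis of \(h\) pointwise. In the latter case \(g^k\) commutes with \(h\), so \(k\) is an exponent. In the setting of \eqref{Item:Uniform}, the element \(g^m\) also fixes every edge of the axis, so we may take \(k=m\).
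\end{proof}

The hypothesis on roots in Theorem~\ref{Thm:Combination}\eqref{Item:Uniform} concerns all of \(G\). The following lemma allows us to check it in \(\bar G\).

\begin{lemma}\label{Lem:RootCriterion}
Let \(G\), \(T\), and \(\pi\) be as in Theorem~\ref{Thm:Combination}. Suppose that \(\pi(G_e)\) is root-closed in \(\bar G\) for every edge \(e\). Suppose also that each vertex stabilizer is torsion-free and has \(n\) as an exponent for all its pairs. Then every edge stabilizer has roots bounded by \(n\) in \(G\).
\end{lemma}
\begin{proof}
Let \(x^k\in G_e\) with \(k\geq1\). Then \(x\) is elliptic. Let \(e_1,\dots,e_r=e\) be a geodesic edge path starting at a vertex fixed by \(x\). The element \(x^k\) fixes every \(e_j\). Since \(\pi(G_{e_j})\) is root-closed, there is \(x_j\in G_{e_j}\) with \(\pi(x_j)=\pi(x)\). Since \(\pi\) is injective on \(G_{e_j}\), we have \(x_j^k=x^k\).

Put \(x_0=x\). For \(1\leq j\leq r\), the elements \(x_{j-1}\) and \(x_j\) fix a common vertex and have the same \(k\)-th power. By Lemma~\ref{Lem:Basic}\eqref{Item:CommonPower}, they have the same \(n\)-th power. Hence \(x^n=x_r^n\in G_e\).
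\end{proof}

\section{Doubles and non-uniform exponents}\label{Section:Doubles}

We now apply the combination theorem to doubles. The two examples then come from suitable subgroups of hyperbolic groups.

\subsection{Doubles along arbitrary subgroups}

Let \(L\le K\), and let \(x\mapsto x'\) be an isomorphism from \(K\) to a second copy \(K'\). The \emph{double} of \(K\) along \(L\) is
\[D(K,L)=\langle K,K'\mid l=l'\text{ for }l\in L\rangle.\]
The \emph{fold} \(f\colon D(K,L)\to K\) sends both \(x\) and \(x'\) to \(x\). It is injective on each vertex stabilizer of the Bass--Serre tree, and it maps each edge stabilizer onto a conjugate of \(L\).

\begin{lemma}\label{Lem:Mirror}
Suppose that \(x\in K\) has a positive power in \(L\). Then \(n\geq1\) is an exponent for the pair \(x,x'\) in \(D(K,L)\) if and only if \(x^n\in L\).
\end{lemma}
\begin{proof}
If \(x^n\in L\), then \(x^n=(x')^n\). Conversely, let \(n\) be an exponent. Since \(x^k=(x')^k\) for some \(k\geq1\), Lemma~\ref{Lem:Basic}\eqref{Item:CommonPower} gives
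\[x^n(x')^nx^{-n}(x')^{-n}=1.\]
If \(x^n\notin L\), then the left side is a reduced word of length four in the amalgamated product, and so is nontrivial. Hence \(x^n\in L\).
\end{proof}

\begin{theorem}[Doubles]\label{Thm:Doubles}
Let \(K\) satisfy the power alternative, and let \(L\le K\). Then \(D=D(K,L)\) satisfies the power alternative. If \(K\) satisfies the uniform power alternative, then \(D\) does so if and only if \(L\) has bounded roots in \(K\).
\end{theorem}
\begin{proof}
The first assertion is Theorem~\ref{Thm:Combination}\eqref{Item:Plain}, applied to the Bass--Serre tree and the fold. If \(n\) is an exponent for every pair in \(D\), then \(L\) has roots bounded by \(n\), by Lemma~\ref{Lem:Mirror}.

Conversely, suppose that \(K\) satisfies the uniform power alternative and that \(L\) has roots bounded by \(m\) in \(K\). By Theorem~\ref{Thm:Combination}\eqref{Item:Uniform}, it suffices to show that each edge stabilizer \(D_e\) has roots bounded by \(m\) in \(D\).
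Let \(y^k\in D_e\) with \(k\geq1\). Then \(y\) is elliptic, and \(y^k\) fixes a geodesic edge path \(e_1,\dots,e_r=e\) starting at a vertex fixed by \(y\). Suppose that \(y^m\) fixes the initial vertex \(v\) of \(e_j\), as it does when \(j=1\). Since \(f(y)^k\) lies in the conjugate \(f(D_{e_j})\) of \(L\), there is \(z\in D_{e_j}\) with \(f(y^m)=f(z)\). Both \(y^m\) and \(z\) fix \(v\), and \(f\) is injective on the stabilizer of \(v\). Hence \(y^m=z\) fixes \(e_j\). By induction, \(y^m\in D_e\).
\end{proof}

\subsection{An aspherical example}\label{Subsection:Example}

Let \(F\) be the free group on \(a,b\), and let \(\sigma\colon F\to\Z\) be the exponent sum in \(a\). The subgroup \(A=\sigma^{-1}(2\Z)\) has index two, and is freely generated by
\[u_1=a^2,\qquad u_2=b,\qquad u_3=aba^{-1}.\]
For \(i=1,2,3\), put
\[w_i=\prod_{j=100i+1}^{100i+100}\bigl(b^j\,aba^{-1}\bigr),\]
with the factors in increasing order of \(j\), and set \(v_1=aw_1\), \(v_2=w_2\), and \(v_3=w_3\). Define a homomorphism \(\theta\colon A\to F\) by \(\theta(u_i)=v_i\). Checking on the three generators gives
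\begin{equation}\label{Eq:Halving}
\sigma(\theta(x))=\tfrac12\,\sigma(x)\qquad\text{for all }x\in A.
\end{equation}
Consider the group
\[K=\langle a,b,t\mid tu_it^{-1}=v_i\ \ (i=1,2,3)\rangle.\]
It is a variant of the Rips construction over the Baumslag--Solitar group \(\langle a,t\mid ta^2t^{-1}=a\rangle\).

\begin{lemma}\label{Lem:SmallCancellation}
The group \(K\) is hyperbolic, and \(\theta\) is injective. In particular, \(K\) is an HNN extension of \(F\), and \(F\) embeds into \(K\).
\end{lemma}
\begin{proof}
The relators \(r_i=v_i\,t\,u_i^{-1}t^{-1}\) are cyclically reduced. In the six cyclic words \(r_i^{\pm1}\), call a maximal power of \(b\) \emph{long} if its exponent has absolute value greater than one. Each of the exponents \(\pm101,\dots,\pm400\) occurs exactly once in these six cyclic words, and there are no other long powers. Consecutive long powers are separated by a nonempty \emph{gap} of at most \(8\) letters.

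A subword that meets two gaps contains a whole long power together with both adjacent letters. Such a subword occurs in only one position, so it is not a piece. Thus each piece meets at most one gap, and has length at most \(400+8+400=808\). On the other hand, \(|r_i|>|v_i|>15000\). Hence the presentation satisfies the \(C'(1/6)\) condition, and \(K\) is hyperbolic; see \cite[Chapter~V]{LS77} and \cite[Chapter~III.\(\Gamma\)]{BH99}.

A common initial segment of two distinct words among \(v_1^{\pm1},v_2^{\pm1},v_3^{\pm1}\) is a piece, so it is shorter than half of either word. In a nonempty reduced product of these words, the middle of each factor therefore survives free reduction. Hence \(\theta\) is injective.
\end{proof}

\begin{lemma}\label{Lem:UnboundedRoots}
For \(k\geq0\) and \(n\geq1\), we have \((t^kat^{-k})^n\in F\) if and only if \(2^k\) divides \(n\).
\end{lemma}
\begin{proof}
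Suppose that \(2^k\) divides \(n\). By \eqref{Eq:Halving} and induction, for \(0\leq j\leq k\) the element \(t^ja^nt^{-j}\) lies in \(F\) and has exponent sum \(n/2^j\). Indeed, this sum is even for \(j<k\), so the element lies in \(A\), and conjugation by \(t\) acts on it as \(\theta\).

Conversely, by \eqref{Eq:Halving}, the formulas
\[a\cdot\xi=\xi+1,\qquad b\cdot\xi=\xi,\qquad t\cdot\xi=\xi/2\]
define an action of \(K\) on \(\R\). The elements of \(F\) act as integer translations, while \(t^ka^nt^{-k}\) acts as translation by \(n/2^k\).
\end{proof}

\begin{theorem}[Non-uniform exponents]\label{Thm:Example}
The presentation
\[G=\langle a,b,s,t\mid tu_it^{-1}=v_i,\ \ su_is^{-1}=v_i\ \ (i=1,2,3)\rangle\]
is aspherical, and \(G\) is torsion-free and satisfies the power alternative. For every \(k\geq0\), the exponents for the pair \(t^kat^{-k},\,s^kas^{-k}\) are exactly the positive multiples of \(2^k\). In particular, \(G\) does not satisfy the uniform power alternative.
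\end{theorem}
\begin{proof}
The presentation complex is a graph of spaces with one vertex space, a rose with two petals, and two edge spaces, each a rose with three petals. Its attaching maps induce the inclusion \(A\to F\) and the homomorphism \(\theta\), both of which are injective. The complex is therefore aspherical \cite{SW79}. Since \(G\) is an iterated HNN extension of \(F\), it is torsion-free.

We have \(G=D(K,F)\), with \(s=t'\). By Lemma~\ref{Lem:SmallCancellation}, Proposition~\ref{Prop:Hyperbolic}, and Theorem~\ref{Thm:Doubles}, the group \(G\) satisfies the power alternative. For \(x=t^kat^{-k}\), we have \(x'=s^kas^{-k}\), so Lemmas~\ref{Lem:Mirror} and~\ref{Lem:UnboundedRoots} determine the exponents for this pair. No positive integer is divisible by every power of \(2\), which proves the last assertion.
\end{proof}

\subsection{Non-computable exponents}\label{Subsection:Undecidable}

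Let \(q\colon K\to Q\) be an epimorphism with kernel \(N\). Applying \(q\) to the two factors of \(D(K,N)\) gives an exact sequence
\begin{equation}\label{Eq:NormalDouble}
1\longrightarrow N\longrightarrow D(K,N)\overset{\psi}{\longrightarrow}Q*Q'\longrightarrow1,
\end{equation}
where \(Q'\) is a second copy of \(Q\). Since the fold is injective on \(N\), the map \((f,\psi)\) embeds \(D(K,N)\) into \(K\times(Q*Q')\). Doubles of Rips groups along their kernels, and embeddings of this kind, were used by Baumslag--Bridson--Miller--Short \cite{BBMS97}.

\begin{theorem}[Non-computable exponents]\label{Thm:Undecidable}
There is a finitely presented torsion-free group \(D\) with solvable word problem that satisfies the power alternative, and for which:
\begin{enumerate}
\item\label{Item:NoAlgorithm} no algorithm decides whether two given elements have commuting positive powers;
\item\label{Item:NoBound} the least exponent for a pair is not bounded by any computable function of the word lengths of its elements.
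\end{enumerate}
\end{theorem}
\begin{proof}
Let \(Q\) be as in Theorem~\ref{Thm:McCool}, and let \(q\colon K\to Q\), with kernel \(N\), be given by Theorem~\ref{Thm:Rips}. Set \(D=D(K,N)\). This group is torsion-free, and it is finitely presented because \(N\) is finitely generated. It satisfies the power alternative by Theorem~\ref{Thm:Doubles}. Its word problem is solvable because it embeds into \(K\times(Q*Q')\).

Let \(x\in K\). If \(q(x)\) has finite order \(d\), then \(x^d=(x')^d\). If \(q(x)\) has infinite order, then \(\psi(x),\psi(x')\) is a free pair in \(Q*Q'\), so no positive powers of \(x\) and \(x'\) commute. An algorithm as in \eqref{Item:NoAlgorithm} would thus decide which elements of \(Q\) have finite order, contrary to the choice of \(Q\).

Finally, let \(n\) be the least exponent for a pair \(g,h\). These elements have commuting positive powers if and only if \([g^n,h^n]=1\). Given a computable upper bound for \(n\), we could therefore decide this by testing whether \([g^j,h^j]=1\) for some positive \(j\) up to the bound. Hence \eqref{Item:NoBound} follows from \eqref{Item:NoAlgorithm}.
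\end{proof}

\section{The embedding theorem}\label{Section:Embedding}

The embedding is built from two applications of one HNN construction. The first makes the group finitely generated, and the second makes it finitely presented.

\subsection{Extensions along the graph of a homomorphism}

\begin{definition}\label{Def:GraphExtension}
Let \(D\) and \(H\) be groups, let \(L\le D\), and let \(\varphi\colon L\to H\) be a homomorphism. Regarding \(D\) and \(H\) as commuting subgroups of \(D\times H\), we define
\[E(D,\varphi)=\langle D\times H,\ t\mid tlt^{-1}=l\,\varphi(l)\text{ for }l\in L\rangle.\]
\end{definition}

This is an HNN extension of \(D\times H\), identifying \(L\) with the graph of \(\varphi\). In particular, it contains \(H\), and it is torsion-free if \(D\) and \(H\) are. It is enough to impose the displayed relations for \(l\) in a generating set of \(L\).

\begin{lemma}\label{Lem:GraphExtension}
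Let \(E=E(D,\varphi)\).
\begin{enumerate}
\item\label{Item:GraphPlain} If \(D\) and \(H\) satisfy the power alternative, then so does \(E\).
\item\label{Item:GraphUniform} If \(D\) and \(H\) are torsion-free and satisfy the uniform power alternative, and \(L\) is root-closed in \(D\), then \(E\) satisfies the uniform power alternative.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a homomorphism \(\pi\colon E\to D\) that is the identity on \(D\) and kills \(H\) and \(t\). In the Bass--Serre tree, the edge stabilizers are the conjugates of \(L\), and \(\pi\) maps each of them isomorphically onto a conjugate of \(L\) in \(D\). The vertex stabilizers are the conjugates of \(D\times H\), to which Lemma~\ref{Lem:Basic}\eqref{Item:Product} applies. So \eqref{Item:GraphPlain} follows from Theorem~\ref{Thm:Combination}\eqref{Item:Plain}, and \eqref{Item:GraphUniform} follows from Lemma~\ref{Lem:RootCriterion} and Theorem~\ref{Thm:Combination}\eqref{Item:Uniform}.
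\end{proof}

\subsection{Finitely presented overgroups}

\begin{theorem}[Embedding]\label{Thm:Embedding}
Let \(H\) be a recursively presented group satisfying the power alternative. Then \(H\) embeds into a finitely presented group \(E\) satisfying the power alternative. If \(H\) is torsion-free, then \(E\) can be taken torsion-free. If \(H\) is torsion-free and satisfies the uniform power alternative, then \(E\) can be taken to have both of these properties.
\end{theorem}
\begin{proof}
\noindent\emph{Step 1: Reduction to finitely generated groups.}
Suppose that \(H\) is recursively presented on generators \(y_1,y_2,\dots\). In the free group \(F\) on \(a,b\), the elements \(l_i=a^iba^{-i}\), for \(i\geq1\), freely generate a subgroup \(L_0\). This subgroup is a free factor of the normal closure \(B\) of \(b\), and so is root-closed in \(B\). Since \(F/B\cong\Z\), it is root-closed in \(F\).

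Define \(\varphi_0\colon L_0\to H\) by \(\varphi_0(l_i)=y_i\). In \(E(F,\varphi_0)\) we have \(y_i=l_i^{-1}tl_it^{-1}\). This group is therefore generated by \(a,b,t\). It is recursively presented, by substituting these words for the \(y_i\) in the relators of \(H\) and in the commutators \([a,y_i]\) and \([b,y_i]\). By Lemma~\ref{Lem:GraphExtension}, it inherits from \(H\) each of the three sets of hypotheses in the theorem. We may thus assume that \(H\) is generated by finitely many elements \(y_1,\dots,y_r\).

\smallskip
\noindent\emph{Step 2: The construction.}
By Theorem~\ref{Thm:Higman}, embed \(H\) into a finitely presented group \(Q\), torsion-free if \(H\) is. Let \(q_0\colon K_0\to Q\) be given by Theorem~\ref{Thm:Rips}, and choose \(c_i\in K_0\) with \(q_0(c_i)=y_i\). Let \(F_r\) be free on \(z_1,\dots,z_r\), and put
\[K=K_0\times F_r,\qquad x_i=(c_i,z_i),\qquad X=\langle x_1,\dots,x_r\rangle\le K.\]
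Let \(q\colon K\to Q\) be the projection to \(K_0\) followed by \(q_0\). Then \(q(x_i)=y_i\), and the kernel \(N=\ker q_0\times F_r\) is finitely generated. By Proposition~\ref{Prop:Hyperbolic} and Lemma~\ref{Lem:Basic}\eqref{Item:Product}, the group \(K\) is finitely presented and torsion-free, has unique roots, and satisfies the uniform power alternative. The subgroup \(X\) is the graph of a homomorphism \(F_r\to K_0\). It is therefore a retract of \(K\), and hence is root-closed.

The double \(D=D(K,N)\) is finitely presented and torsion-free, and satisfies the power alternative by Theorem~\ref{Thm:Doubles}. Set
\[L=\langle x_1,\dots,x_r,x_1',\dots,x_r'\rangle\le D.\]
The map \(\psi\) of \eqref{Eq:NormalDouble} sends \(L\) onto \(H*H'\le Q*Q'\), where \(H'\) is the copy of \(H\) in \(Q'\). Composing with the projection that kills \(H'\) gives a homomorphism \(\varphi\colon L\to H\) with
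\[\varphi(x_i)=y_i\qquad\text{and}\qquad\varphi(x_i')=1.\]
Let \(E=E(D,\varphi)\). Then \(E\) contains \(H\), satisfies the power alternative by Lemma~\ref{Lem:GraphExtension}\eqref{Item:GraphPlain}, and is torsion-free if \(H\) is.

\smallskip
\noindent\emph{Step 3: The group \(E\) is finitely presented.}
This is Higman's rope trick; compare \cite[\S IV.7]{LS77}. Take a finite presentation of \(D\), and add generators \(y_1,\dots,y_r,t\) and the relations
\[[d,y_i]=1,\qquad tx_it^{-1}=x_iy_i,\qquad tx_i't^{-1}=x_i',\]
where \(1\leq i\leq r\) and \(d\) ranges over the generators of \(D\). Call the resulting finitely presented group \(\widehat E\). We obtain \(E\) from \(\widehat E\) by imposing the relations of \(H\) on the \(y_i\), so it suffices to show that these already hold in \(\widehat E\).

Let \(w\) be a word in \(r\) letters with \(w(y)=1\) in \(H\). Then \(w(x)\in N\), so \(w(x)=w(x')\) in \(D\), and hence in \(\widehat E\). Conjugating by \(t\), and using that the \(y_i\) commute with \(D\), we get \(w(x)w(y)=w(x')\) in \(\widehat E\). Therefore \(w(y)=1\) in \(\widehat E\), as required.

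\smallskip
\noindent\emph{Step 4: The uniform case.}
Assume that \(H\) is torsion-free and satisfies the uniform power alternative. Since \(Q\) is torsion-free, \(N\) is root-closed in \(K\). So \(D\) satisfies the uniform power alternative by Theorem~\ref{Thm:Doubles}. By Lemma~\ref{Lem:GraphExtension}\eqref{Item:GraphUniform}, it remains to show that \(L\) is root-closed in \(D\).

Let \(u\in D\) satisfy \(u^k\in L\) for some \(k\geq1\). Since \(f(L)=X\) is root-closed in \(K\), we have \(f(u)\in X\). We claim that \(\bar u=\psi(u)\) lies in \(H*H'\). Conjugating \(u\) by an element of \(L\) affects neither the hypothesis nor the claim. We may therefore assume that \(\bar u^k\) is cyclically reduced in \(H*H'\), and hence in \(Q*Q'\). There are three cases, according to its syllable length.
\begin{itemize}
\item If \(\bar u^k=1\), then \(\bar u=1\), because \(Q*Q'\) is torsion-free.
\item If \(\bar u^k\) has length one, then \(\bar u\) lies in the same free factor of \(Q*Q'\), since free factors are malnormal. The fold \(Q*Q'\to Q\) sends \(\bar u\) to \(q(f(u))\in q(X)=H\). Thus \(\bar u\) lies in \(H\) or in \(H'\).
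\item If \(\bar u^k\) has length at least two, then \(\bar u\) is also cyclically reduced of length at least two, and the normal form of \(\bar u^k\) consists of \(k\) copies of that of \(\bar u\). So all syllables of \(\bar u\) lie in \(H\cup H'\).
\end{itemize}
This proves the claim. Choose \(l\in L\) with \(\psi(l)=\bar u\). Then \(l^{-1}u\in N\). Since \(f\) is the identity on \(N\), we have
\[l^{-1}u=f(l)^{-1}f(u)\in X\le L.\]
Hence \(u\in L\), which completes the proof.
\end{proof}

\begin{corollary}\label{Cor:Tits}
There is a finitely presented torsion-free group that satisfies the uniform power alternative and has a finitely generated subgroup which is not virtually solvable and does not contain \(F_2\).
\end{corollary}
\begin{proof}
Fix a sufficiently large odd integer \(n\). By a theorem of Adian \cite[Chapter~VII]{Adi79}, there is a two-generator torsion-free group \(A\) that is a central extension of an infinite group of exponent \(n\). Finitely generated virtually solvable torsion groups are finite, so \(A\) is not virtually solvable.

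Let \(M\) be the smallest normal subgroup of \(F_2\) that contains \([x^n,y]\) for all \(x,y\in F_2\) and is root-closed. It is recursively enumerable, since its elements are obtained from these commutators by repeatedly taking products, inverses, conjugates, and roots. Thus \(H=F_2/M\) is recursively presented and torsion-free. Its \(n\)-th powers are central, so it satisfies the uniform power alternative and does not contain \(F_2\). It maps onto \(A\), so it is not virtually solvable. Now apply Theorem~\ref{Thm:Embedding} to \(H\).
\end{proof}

\section{Further questions}\label{Section:Questions}

Our examples are doubles of hyperbolic groups along subgroups without bounded roots, and the construction gives no control on their curvature. It therefore leaves open the comparison of the two alternatives within the classes that Wise considered.

\begin{question}
Is there a CAT(0) group, or an automatic group, that satisfies the power alternative but not the uniform power alternative?
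\end{question}

The construction gives no information about finite quotients either.

\begin{question}
Do the two alternatives differ among finitely presented residually finite groups? Do they differ among finitely generated linear groups?
\end{question}

Finally, the uniform part of Theorem~\ref{Thm:Embedding} uses torsion-freeness both in Lemma~\ref{Lem:RootCriterion} and in the proof that \(L\) is root-closed.

\begin{question}
Does every recursively presented group that satisfies the uniform power alternative, and has a bound on the orders of its torsion elements, embed into a finitely presented group satisfying the uniform power alternative?
\end{question}

\begin{thebibliography}{BBMS97}

\bibitem[Adi79]{Adi79}
S.~I. Adian, \emph{The Burnside problem and identities in groups}, Ergeb. Math. Grenzgeb. 95, Springer, 1979.

\bibitem[AF23]{AF23}
Y.~Antol\'in and I.~Foniqi, \emph{Subgroups of even Artin groups of FC-type}, arXiv:2305.17292.

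\bibitem[AM15]{AM15}
Y.~Antol\'in and A.~Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. \textbf{704} (2015), 55--83.

\bibitem[Bau81]{Bau81}
A.~Baudisch, \emph{Subgroups of semifree groups}, Acta Math. Acad. Sci. Hungar. \textbf{38} (1981), 19--28.

\bibitem[BBMS97]{BBMS97}
G.~Baumslag, M.~R. Bridson, C.~F. Miller~III, and H.~Short, \emph{Finitely presented subgroups of automatic groups and their isoperimetric functions}, J. London Math. Soc. (2) \textbf{56} (1997), 292--304.

\bibitem[Bes04]{Bes04}
M.~Bestvina, \emph{Questions in geometric group theory}, problem list, 2004.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Chi14]{Chi14}
M.~Chiodo, \emph{On torsion in finitely presented groups}, Groups Complex. Cryptol. \textbf{6} (2014), 1--8; arXiv:1107.1489.

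\bibitem[Col73]{Col73}
D.~J. Collins, \emph{The word, power and order problems in finitely presented groups}, in: Word problems, North-Holland, 1973, 401--420.

\bibitem[CM87]{CM87}
M.~Culler and J.~W. Morgan, \emph{Group actions on \(\R\)-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

\bibitem[HMS]{HMS}
M.~Hagen, A.~Martin, and G.~Sartori, \emph{Combination theorems for Wise's power alternative}, arXiv:2503.20620.

\bibitem[Hig61]{Hig61}
G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem[Kob12]{Kob12}
T.~Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. \textbf{22} (2012), 1541--1590.

\bibitem[LM21]{LM21}
I.~J. Leary and A.~Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. \textbf{25} (2021), 1819--1860.

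\bibitem[LM10]{LM10}
C.~J. Leininger and D.~Margalit, \emph{Two-generator subgroups of the pure braid group}, Geom. Dedicata \textbf{147} (2010), 107--113.

\bibitem[LS77]{LS77}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Mar24]{Mar24}
A.~Martin, \emph{The Tits alternative for two-dimensional Artin groups and Wise's power alternative}, J. Algebra \textbf{656} (2024), 294--323.

\bibitem[McC70]{McC70}
J.~McCool, \emph{Unsolvable problems in groups with solvable word problem}, Canad. J. Math. \textbf{22} (1970), 836--838.

\bibitem[Rip82]{Rip82}
E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem[SW79]{SW79}
P.~Scott and T.~Wall, \emph{Topological methods in group theory}, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979, 137--203.

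\bibitem[Ser80]{Ser80}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
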